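# Sharp weighted $L^p$ estimates for singular elliptic equations outside Reifenberg-flat sets of any codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be the distance to a Reifenberg-flat set of codimension $d$ in $\mathbb R^n$. For every $a<2-d$ we solve the Dirichlet problem for $-\operatorname{div}(\rho^aA\nabla u)+\lambda\rho^au$ in weighted $W^{1,p}$ spaces, for $1<p<\infty$ and a full Muckenhoupt class of weights. The matrix $A$ may be nonsymmetric and may have large jumps. For the model operator we prove that no other weights are possible. This extends a theorem of Ji and Xiong, which treats a plane of codimension two and a proper subinterval of the power weights.

## 1. Introduction

Fix integers $n\ge2$ and $1\le d\le n$, and a number $\nu>0$. Put
$$a=2-d-\nu,\qquad D=n-d+\nu .$$
Let $\Gamma\subset\mathbb R^n$ be closed and nonempty, $\Omega=\mathbb R^n\setminus\Gamma$, and $\rho=\operatorname{dist}(\cdot,\Gamma)$. Let $A$ be a real measurable matrix that is *$\kappa$-elliptic*: $A\xi\cdot\xi\ge\kappa|\xi|^2$ and $|A|\le\kappa^{-1}$. For $\lambda\ge0$ we study
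$$-\operatorname{div}\big(\rho^a(A\nabla u-F)\big)+\lambda\rho^au=\rho^af\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma. \tag{1}$$
The equation is understood in distributions in $\Omega$. The boundary condition means that $u$ lies in the closure of $C_c^\infty(\Omega)$ in the relevant norm. We write $\mathring W^{1,p}(\rho^\beta)$ for this closure in $W^{1,p}(\Omega,\rho^\beta dx)$.

### 1.1. Previous results

Ji and Xiong [JX, Theorem 1.1] treat $\Gamma=\mathbb R^{n-2}$ and $a=-2\alpha$, with $\nu=2\alpha\ge1$. They assume that $A$ is symmetric, that it has small weighted mean oscillation in all variables at scales below $R_0$, and that $\lambda\ge\lambda_0R_0^{-2}$. They obtain unique solvability in $\mathring W^{1,p}(\rho^\beta)$ for
$$\beta=p(1-2\alpha)+2\alpha-2+(p-2)\sigma,\qquad 0<\sigma<\tfrac12 . \tag{2}$$
To my knowledge, this is the best result for (1) in higher codimension that covers all $p$.

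In the half-space, Dong and Phan [DP] allow all $\nu>0$, partially BMO coefficients and Muckenhoupt weights, for large $\lambda$. They also treat parabolic equations and systems, which we do not.

For Ahlfors regular $\Gamma$, $\nu=1$ and measurable $A$, the energy theory is due to David, Feneuil and Mayboroda [DFM]. Kong, Sawano, Yang, Yang and Yuan [K+] extend it to the range of $p$ given by a Gehring-type argument.

Schauder estimates in higher codimension are in [Fi, CFV]. For $a=0$ in rough domains, see [BW, Se].

### 1.2. Hypotheses

Let $\delta>0$, $\tau\in(0,1]$ and $R_0\in(0,\infty]$. We say that $A$ is *$\delta$-close* to $\bar A$ on a ball $B$ if $\bar A$ is $\kappa$-elliptic and $\int_B|A-\bar A|\,dx\le\delta|B|$.

**(H1)** For each $\xi\in\Gamma$ and $0<r<R_0$ there is an $(n-d)$-plane $P\ni\xi$ such that $|\rho-\operatorname{dist}(\cdot,P)|\le\delta r$ on $B_r(\xi)$. Moreover, $A$ is $\delta$-close on $B_r(\xi)$ to a measurable matrix invariant under translations parallel to $P$.

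**(H2)** For each $x_0\in\Omega$ and $0<r<\tau\min(\rho(x_0),R_0)$, there is a unit vector $e$ such that $A$ is $\delta$-close on $B_r(x_0)$ to a measurable matrix $\bar A(x\cdot e)$.

The geometric part of (H1) is Reifenberg flatness. It allows compact $C^1$ submanifolds, Lipschitz graphs with small constant, and some fractals.

On $\Omega$ define
$$d\mu=\rho^a\,dx,\qquad dm=\rho^{\nu-d}\,dx,\qquad \ell=\min(\rho,\lambda^{-1/2}).$$
For $1<p<\infty$ and a measurable $\omega$ with $0<\omega<\infty$ a.e., put $\omega'=\omega^{1-p'}$, $\omega(E)=\int_E\omega\,dm$, and
$$[\omega]_p=\sup_{\text{balls }B\subset\mathbb R^n}\frac{\omega(B)\,\omega'(B)^{p-1}}{m(B)^p},\qquad \|g\|_{p,\omega}=\Big(\int_\Omega|\rho^{1-\nu}g|^p\,\omega\,dm\Big)^{1/p}.$$
Let $X_{p,\omega}$ be the space of $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\|\nabla u\|_{p,\omega}+\|u/\ell\|_{p,\omega}<\infty$. For the weights in Theorem 1 and Corollary 2, $C_c^\infty(\Omega)$ is dense in this space (Section 2). Note that $\|\cdot\|_{2,1}$ is the norm of $L^2(\mu)$. We call a solution in $H:=X_{2,1}$ an *energy solution*.

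### 1.3. Results

**Theorem 1.** Let $1<p<\infty$ and $M\ge1$. There is $\delta=\delta(n,d,\nu,\kappa,p,M)>0$ with the following property. Assume (H1), (H2), $[\omega]_p\le M$, and
$$R_0^{-1}\le\Lambda\sqrt\lambda\quad\text{for some }\Lambda\ge1. \tag{3}$$
Then, whenever $\|F\|_{p,\omega}+\|\ell f\|_{p,\omega}<\infty$, problem (1) has a unique solution $u\in X_{p,\omega}$, and
$$\|\nabla u\|_{p,\omega}+\|u/\rho\|_{p,\omega}+\sqrt\lambda\,\|u\|_{p,\omega}\le C\big(\|F\|_{p,\omega}+\|\ell f\|_{p,\omega}\big), \tag{4}$$
where $C=C(n,d,\nu,\kappa,p,M,\tau,\Lambda)$. If also $F,\ell f\in L^2(\mu)$, then $u$ is the energy solution.

Since $\delta$ does not depend on $\Lambda$, every $\lambda>0$ is allowed. If $R_0=\infty$, so is $\lambda=0$.

**Corollary 2.** Theorem 1 holds with the norm of $L^p(\rho^\beta dx)$ in place of $\|\cdot\|_{p,\omega}$ whenever
$$p(1-\nu)-d<\beta<p-d. \tag{5}$$
Here $\delta$ and $C$ depend on $\beta$ instead of $M$. If $p=2$, (H2) is not needed.

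**Theorem 3 (sharpness).** Let $d\ge2$, let $\Gamma$ be an $(n-d)$-plane, and let $A=I$.

* (a) Let $\lambda=0$. Estimate (4) holds for the energy solutions with arbitrary bounded data compactly supported in $\Omega$ if and only if $[\omega]_p<\infty$.
* (b) Let $\lambda>0$. Problem (1) is uniquely solvable in $\mathring W^{1,p}(\rho^\beta)$ for all $F,f\in L^p(\rho^\beta dx)$ if and only if (5) holds.

**Comparison with [JX].** The oscillation in [JX] is measured against $\rho^{2\alpha-2\sigma-2}dx$, an $A_\infty$ weight. By Hölder's inequality and the boundedness of $A$, its smallness implies small unweighted oscillation. Hence (H1) and (H2) hold with constant matrices $\bar A$ and $\tau=1$.

For flat $\Gamma$ and $\lambda>0$, Hardy's inequality (6) below identifies the solution space of Corollary 2 with $\mathring W^{1,p}(\rho^\beta)$. Also $\ell\sqrt\lambda\le1$. So Corollary 2 contains [JX, Theorem 1.1]. The improvements are as follows.

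1. **Weights.** The exponents (2) fill an interval of length $|p-2|/2$, which is a single point when $p=2$. We obtain the exact interval, of length $2\alpha p$, and the exact class of general weights. In particular, when $\alpha\ge\frac12$ the estimate holds in the natural space $L^p(\rho^{-2\alpha}dx)$ for every $p\in(1,\infty)$.
2. **Geometry and exponent.** The boundary may be Reifenberg flat of any codimension, and $\nu>0$ is arbitrary. For $d=2$ this means every $\alpha>0$.
3. **Coefficients.** Neither symmetry nor small oscillation in all variables is needed. For example, for $\Gamma=\mathbb R^{n-2}$, $A$ may take arbitrary $\kappa$-elliptic constant values on finitely many wedges with edge $\Gamma$.
4. **The parameter $\lambda$.** It need not be large.

**Method.** We use no pointwise gradient estimate at $\Gamma$, and no result of [JX]. A flux argument shows that solutions decay like $\rho^s$ for any prescribed $s<\nu$, however rough $A$ is in the normal variables. This gives bounds for the Green operator. Interior estimates and duality then give (4).

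The measure $m$ generalizes the one in [DP]. The flux argument is in the spirit of [LSW]; see also [Fe] for Green functions of tangentially invariant operators. Separating a zeroth-order estimate from interior estimates is familiar from weighted theory, for instance [Se].

## 2. Preliminaries

In Sections 2–5 we assume (H1) and (3). We decrease $\delta$ finitely many times, always independently of $\tau,\Lambda,R_0,\lambda$. We write $L_c^\infty$ for the bounded functions with compact support in $\Omega$. A *subsolution* satisfies $-\operatorname{div}(\rho^aA\nabla v)\le0$ weakly.

### 2.1. Quoted results

**(T1)** We use local boundedness of subsolutions, continuity of solutions, and the weak Harnack inequality for uniformly elliptic equations [GT, Chapter 8].

**(T2)** Consider a uniformly elliptic homogeneous divergence-form equation in a smooth bounded domain, with Lipschitz boundary data. Its solution is bounded in $W^{1,q}$ for some $q>2$. The exponent and the bound depend only on the domain, the ellipticity and the data [Me].

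**(T3)** Let $1<q<\infty$, and let $w$ be a classical $A_q(\mathbb R^n)$ weight with constant at most $M'$. There is $\delta_1(n,\kappa,q,M')>0$ with the following property. Suppose $\mathcal A$ is $\kappa$-elliptic on $\mathbb R^n$ and, on each ball of radius at most $R_1$, is $\delta_1$-close to some $\bar A(x\cdot e)$. If $v\in W^{1,q}(w)$ solves $-\operatorname{div}(\mathcal A\nabla v)+\Theta^2v=\operatorname{div}\Phi+\phi$ with $\Theta\ge\Theta_1$, then
$$\|\nabla v\|_{L^q(w)}+\Theta\|v\|_{L^q(w)}\le C\big(\|\Phi\|_{L^q(w)}+\Theta^{-1}\|\phi\|_{L^q(w)}\big).$$
Here $C$ and $\Theta_1$ depend only on $n,\kappa,q,M',R_1$. This is the stationary case of the estimate of Dong and Kim [DK, Section 7]: apply it to $v(x)\eta(t/T)$ with $\eta\in C_c^\infty(\mathbb R)$, and let $T\to\infty$.

We also use the flat Hardy inequality. Write $x=(y,z)\in\mathbb R^d\times\mathbb R^{n-d}$. For $\beta\neq p-d$ and Lipschitz $u$ with compact support in $\{y\ne0\}$, integration by parts in $|y|$ gives
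$$\int|u|^p|y|^{\beta-p}\,dx\le C\int|\nabla u|^p|y|^\beta\,dx. \tag{6}$$

### 2.2. Volume and weights

**Lemma 4.** Let $q>0$ and $\delta\le\delta(n,q)$. Then $|\Gamma|=0$, and for $\xi\in\Gamma$ and $r>0$,
$$\int_{B_r(\xi)}\rho^{q-d}\,dx\le Cr^{n-d+q}(1+r/R_0)^d .$$

*Proof.* Let $q_0=\frac12\min(q,1)$ and $t<R_0$. If $\delta\le\varepsilon<1$, then by (H1) the set $\Gamma\cap B_t(\xi)$ is covered by $C_n\varepsilon^{d-n}$ balls of radius $\varepsilon t$ centered on $\Gamma$. Fix $\varepsilon$ with $C_n\le\varepsilon^{-q_0}$ and iterate. This gives
$$|B_{t/2}(\xi)\cap\{\rho<\varepsilon^kt\}|\le C\varepsilon^{k(d-q_0)}t^n\qquad(k\ge0).$$
Hence $|\Gamma|=0$, and summing over $k$ proves the estimate for $r<R_0/2$.

For larger $r$, use $\rho^{q-d}\le Cr^qR_0^{-d}$ where $\rho\ge R_0/8$. Cover the rest of $B_r(\xi)$ by $C(r/R_0)^n$ balls of radius $R_0/4$ centered on $\Gamma$. ∎

We will use only two properties of $\omega$:
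$$\Big(\int_B\omega\,dx\Big)^{1/p}\Big(\int_B\omega'\,dx\Big)^{1/p'}\le M_1|B|\qquad\text{for }B=B_r(x),\ r\le\rho(x)/2, \tag{W1}$$
$$\omega(B)^{1/p}\,\omega'(B)^{1/p'}\le M_1r^D(1+r/R_0)^d\qquad\text{for }B=B_r(\xi),\ \xi\in\Gamma. \tag{W2}$$
They follow from $[\omega]_p\le M$ and Lemma 4 with $q=\nu$. They are symmetric under $(p,\omega)\leftrightarrow(p',\omega')$.

Let $c_0=1/(8\sqrt n)$. By (W1), $\omega$ satisfies the classical $A_p$ condition on all subcubes of the cube with center $x_0\in\Omega$ and half-side $2c_0\rho(x_0)$. Extending it by repeated reflection in the faces, as in [Ry], gives:

**(E)** On $B_{2c_0\rho(x_0)}(x_0)$, the weight $\omega$ agrees with an $A_p(\mathbb R^n)$ weight whose constant is at most $C(n,p,M_1)$.

Consequently $X_{p,\omega}$ is a Banach space in which $C_c^\infty(\Omega)$ is dense. To see the density, fix $\xi_0\in\Gamma$, and cut off where $\rho\approx1/k$ and where $|x-\xi_0|\approx k$. The cutoffs satisfy $|\nabla\chi_k|\le C/\rho\le C/\ell$, so $\chi_ku\to u$ by dominated convergence. Then mollify, using (E).

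**Lemma 5.** There is $\gamma=\gamma(n,d,\nu,p,M_1)\in(0,1)$ such that for $\xi\in\Gamma$ and $0<t\le r$,
$$\omega\big(B_r(\xi)\cap\{\rho<t\}\big)\le C(t/r)^\gamma(1+r/R_0)\,\omega(B_{2r}(\xi)).$$
The same holds for $\omega'$.

*Proof.* Let $B$ be a ball of radius $t<R_0$ centered on $\Gamma$, and let $E=B\cap\{\rho\ge t/4\}$. By (H1) with $\delta\le\frac14$ and Hölder's inequality,
$$ct^D\le m(E)\le\omega(E)^{1/p}\omega'(B)^{1/p'}.$$
With (W2) this gives $\omega(B)\le C_1\omega(E)$.

Put $S(t,r)=B_r(\xi)\cap\{\rho<t\}$. Take the balls of radius $t$ centered at a maximal $t/2$-separated subset of $\Gamma\cap B_{r+t/4}(\xi)$. They cover $S(t/4,r)$, lie in $S(t,r+2t)$, and have bounded overlap. Therefore
$$\omega(S(t/4,r))\le C_2\,\omega\big(S(t,r+2t)\setminus S(t/4,r)\big),$$
that is, $\omega(S(t/4,r))\le\frac{C_2}{1+C_2}\,\omega(S(t,r+2t))$. With $t_0=\frac13\min(r,R_0)$, iteration yields
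$$\omega(S(4^{-k}t_0,r))\le\Big(\frac{C_2}{1+C_2}\Big)^k\omega(B_{2r}(\xi)),$$
which implies the claim. ∎

### 2.3. Energy solutions

**Lemma 6.** If $\delta\le\delta(n,d,\nu)$, then for $u\in C_c^\infty(\Omega)$,
$$\int u^2\rho^{-2}\,d\mu\le C\int\big(|\nabla u|^2+R_0^{-2}u^2\big)\,d\mu .$$

*Proof.* We use the IMS localization formula. Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(t-j)^2=1$. For large $L$, $j\in\mathbb Z$ and $k\in\mathbb Z^n$, set
$$\chi_{jk}(x)=\phi(\log_L\rho(x)-j)\prod_{i=1}^n\phi(L^{-j-2}x_i-k_i).$$
On $\Omega$ we have $\sum\chi_{jk}^2=1$ and $\sum|\nabla\chi_{jk}|^2\le C_n(\log L)^{-2}\rho^{-2}$.

The support of $\chi_{jk}$ lies in a ball $B_r(\xi)$ with $\xi\in\Gamma$ and $r=3\sqrt nL^{j+2}$. On this support, $\rho\ge L^{j-1}$. Assume $3\sqrt nL^3\delta\le\frac12$.

If $r<R_0$, then (H1) gives $|\rho-\operatorname{dist}(\cdot,P)|\le\rho/2$ on the support. So (6) gives
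$$\int(\chi_{jk}u)^2\rho^{-2}\,d\mu\le C_0\int|\nabla(\chi_{jk}u)|^2\,d\mu,$$
with $C_0$ independent of $L$. If $r\ge R_0$, then $\rho^{-2}\le CL^6R_0^{-2}$ on the support.

Now sum, using $\sum|\nabla(\chi_{jk}u)|^2=|\nabla u|^2+u^2\sum|\nabla\chi_{jk}|^2$. For $L$ large, the last term is absorbed. ∎

By Lemma 6, (3) and density, the form
$$\mathcal E(u,\varphi)=\int(A\nabla u\cdot\nabla\varphi+\lambda u\varphi)\,d\mu$$
is bounded and coercive on $H$. So there is a unique energy solution whenever $F,\ell f\in L^2(\mu)$. For $F=0$ we denote it by $Gf$.

The transpose $A^T$ satisfies the same hypotheses as $A$. Its solution operator $G^*$ satisfies $\int g\,Gf\,d\mu=\int f\,G^*g\,d\mu$.

## 3. Boundary decay

The following lemma is the main step.

**Lemma 7.** Let $0<s<\nu$ and $\eta>0$. There are $K\ge2$ and $\delta>0$, depending only on $n,d,\nu,\kappa,s,\eta$, with the following property. Let $x_0\in\Omega$ and $2K\rho(x_0)<R_0$. Let $v$ be an $H^1_{\rm loc}$ subsolution in $B_{K\rho(x_0)}(x_0)\cap\Omega$ with $0\le v\le\rho^s$. Then $v\le\eta\rho^s$ a.e. in $B_{\rho(x_0)/4}(x_0)$.

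*Proof.* Rescale and translate so that $\rho(x_0)=|x_0|=1$ and $0\in\Gamma$. We will choose $\varepsilon\le\frac18$, then $T\ge4$, and finally $\delta$. Put $K=\varepsilon^{-1}+T+2$.

Apply (H1) on $B_{2K}(0)$, and use coordinates $(y,z)$ in which $P=\{y=0\}$. Thus $\bar A=\bar A(y)$. Set
$$Y=\{\varepsilon<|y|<\varepsilon^{-1}\},\quad Z=Y\times\{|z|<T\},\quad \mathcal A=\rho^aA,\quad\bar{\mathcal A}=|y|^a\bar A(y).$$
Assume $4K\delta\le\varepsilon$. Then $|y|/2\le\rho\le2|y|$ on $\bar Z$, and $\bar Z\subset B_K(x_0)\cap\Omega$. Moreover,
$$B_{1/2}(x_0)\subset\{\tfrac14<|y|<2,\ |z|<\tfrac32\}.$$

*Step 1: a barrier.* Let $\mathcal B(y)$ be the upper left $d\times d$ block of $\bar{\mathcal A}$. Let $h\in H^1(Y)$ solve $\operatorname{div}_y(\mathcal B\nabla h)=0$, with $h=0$ on $|y|=\varepsilon$ and $h=1$ on $|y|=\varepsilon^{-1}$. Then $0\le h\le1$. The flux
$$\Phi=\int_Y\mathcal B\nabla h\cdot\nabla\varphi\,dy$$
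is the same for all $\varphi\in H^1(Y)$ having the boundary values of $h$. We make three choices of $\varphi$.

* The choice $\varphi=h$ gives $\kappa\int_Y|y|^a|\nabla h|^2\le\Phi$.
* For $\varphi=(2\varepsilon|y|-1)_+$ we have $\int_Y|y|^a|\nabla\varphi|^2=C\varepsilon^\nu$. So $\Phi\le C\Phi^{1/2}\varepsilon^{\nu/2}$, and hence $\Phi\le C\varepsilon^\nu$.
* The choice $\varphi=h_*:=\min(\varepsilon^{-s}h,1)$ gives $\Phi=\varepsilon^s\int_Y\mathcal B\nabla h_*\cdot\nabla h_*$.

The function $h_*$ vanishes on $|y|=\varepsilon$. Hardy's inequality on rays therefore applies; the boundary term at $|y|=\varepsilon^{-1}$ has the favorable sign because $\nu>0$. We get
$$\int_Y|y|^{a-2}h_*^2\,dy\le\frac4{\nu^2}\int_Y|y|^a|\nabla h_*|^2\,dy\le C\varepsilon^{\nu-s}. \tag{7}$$

Put $b=2^s(\varepsilon^s+\varepsilon^{-s}h)$. Since $\bar{\mathcal A}\nabla b$ does not depend on $z$, we have $\operatorname{div}(\bar{\mathcal A}\nabla b)=0$ in $Z$.

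*Step 2: comparison.* Let $w=(v-b)_+$. Then
$$0\le w\le\big((2|y|)^s-b\big)_+\in H_0^1(Y).$$
So $w$ vanishes on $\partial Y\times\{|z|<T\}$, and $w\le(2/\varepsilon)^s$.

Let $\zeta=(e^{-\theta|z|}-e^{-\theta T})_+$ with $0<\theta\le\frac1{10}$. If $d=n$, take $\zeta=1$. The function $\varphi=\zeta^2w$ is nonnegative and lies in $H_0^1(Z)$. Hence
$$\int_Z\mathcal A\nabla w\cdot\nabla\varphi=\int_Z\mathcal A\nabla(v-b)\cdot\nabla\varphi\le\int_Z(\bar{\mathcal A}-\mathcal A)\nabla b\cdot\nabla\varphi .$$
Put $I=\int_Z|\mathcal A-\bar{\mathcal A}|^2|\nabla h|^2$. Poincaré's inequality in $y$ and Young's inequality give
$$\int_Z\zeta^2w^2\le C_\varepsilon\int_Z\zeta^2|\nabla w|^2\le C_\varepsilon\int_Zw^2|\nabla\zeta|^2+C_\varepsilon I,$$
with constants independent of $T$ and $\theta$.

We have $|\nabla\zeta|\le\theta(\zeta+e^{-\theta T})$. Fixing $\theta=\theta(\varepsilon)$ small and absorbing, we obtain
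$$\int_Z\zeta^2w^2\le C_\varepsilon\big(T^{n-d}e^{-2\theta T}+I\big). \tag{8}$$

By (T2), $\|\nabla h\|_{L^q(Y)}\le C_\varepsilon$ for some $q=q_\varepsilon>2$. (For $d=1$, $h'$ is bounded.) Also $|\mathcal A-\bar{\mathcal A}|\le C_\varepsilon$ on $Z$, and (H1) gives $\int_Z|\mathcal A-\bar{\mathcal A}|\le C_{\varepsilon,T}\delta$. By Hölder's inequality, $I\le C_{\varepsilon,T}\delta^{1-2/q}$.

*Step 3: conclusion.* On $B_{1/2}(x_0)$ we have $v\le2^s$, and therefore
$$v\le w+\min(b,2^s)\le w+2^s(\varepsilon^s+h_*).$$
For large $T$ we also have $\zeta\ge\frac12$ there. Local boundedness, (7) and (8) give
$$\sup_{B_{1/4}(x_0)}v^2\le C(\varepsilon^{2s}+\varepsilon^{\nu-s})+C_\varepsilon T^{n-d}e^{-2\theta T}+C_{\varepsilon,T}\delta^{1-2/q}.$$
The first constant is independent of $\varepsilon$. Choosing $\varepsilon$, $T$ and $\delta$ in this order makes the right side at most $\eta^2(3/4)^{2s}$. ∎

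For $0<s<\nu$ define
$$J(x,r)=\rho(x)^s(\rho(x)+r)^{-s-a/2}r^{-n/2},\qquad N=\frac n2+\Big|s+\frac a2\Big|.$$

**Lemma 8.** Let $\delta\le\delta(n,d,\nu,\kappa,s)$, $x\in\Omega$ and $r>0$. If $\ell f\in L^2(\mu)$ and $f=0$ on $B_r(x)$, then
$$|Gf(x)|\le C(1+r/R_0)^NJ(x,r)\,\|Gf\|_{L^2(B_r(x),\mu)}.$$
The same holds for $G^*$.

*Proof.* We may assume $r\le R_0$, since $J(x,R_0)\le(r/R_0)^NJ(x,r)$ for $r>R_0$.

For open $U\Subset\Omega$, let $u_U\in H_0^1(U)$ solve the same equation in $U$, and extend it by zero. By Céa's lemma, $u_U\to Gf$ in $H$ as $U\uparrow\Omega$. By (T1), also $u_U(x)\to Gf(x)$. So it suffices to prove the bound for $v=|u_U|$, uniformly in $U\ni x$.

The function $v$ is a subsolution in $B_r(x)\cap\Omega$. To see this, test with $\varphi u_U(u_U^2+\epsilon^2)^{-1/2}$, where $0\le\varphi\in C_c^\infty(B_r(x)\cap\Omega)$, and let $\epsilon\to0$.

If $\rho(x)\ge r$, the claim is local boundedness on $B_{r/2}(x)$. Suppose $\rho(x)<r$. Let $B=B_{r/2}(x)$, $t(x')=\operatorname{dist}(x',\partial B)$, and
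$$S=\operatorname*{ess\,sup}_{B\cap\Omega}\,v\rho^{-s}t^N .$$
This is finite, because $v$ is locally bounded and vanishes near $\Gamma$. Take $K$ from Lemma 7 with $\eta=\frac12 4^{-N}$, and let $x'\in B\cap\Omega$.

If $t(x')\ge2K\rho(x')$, then $v\le S(2/t(x'))^N\rho^s$ on $B_{K\rho(x')}(x')\cap\Omega$. Lemma 7 gives $v\rho^{-s}t^N\le4^N\eta S=S/2$ near $x'$.

If $t(x')<2K\rho(x')$, apply local boundedness on the ball of radius $t(x')/(4K)$ about $x'$. Near $x'$ we get
$$v\rho^{-s}t^N\le C\,t(x')^{N-n/2}\rho(x')^{-s-a/2}\|v\|_{L^2(B,\mu)}\le Cr^{N-n/2-s-a/2}\|v\|_{L^2(B,\mu)}.$$
The last step uses $N-n/2=|s+a/2|$ and $\rho(x')\le2r$.

Thus $S\le Cr^{N-n/2-s-a/2}\|v\|_{L^2(B,\mu)}$. Evaluating at $x$, where $t(x)=r/2$, proves the lemma. ∎

## 4. The Green operator

**Lemma 9.** Let $\delta$ be as in Lemma 8. For $f\in L_c^\infty$ and $x\in\Omega$, writing $t=|x-x'|$,
$$|Gf(x)|\le C\int t\,(t+\ell(x))\,J(x,t)J(x',t)\,e^{-c\sqrt\lambda\,t}\,|f(x')|\,d\mu(x'). \tag{9}$$

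*Proof.* By the energy estimate and (T1), $G(f1_{B_\epsilon(x)})(x)\to0$ as $\epsilon\to0$. Split the rest of $f$ into finitely many disjointly supported pieces. We may then assume that $f$ is supported in a ball $B_r(x_1)$ with $|x_1-x|=8r$.

First, every $v\in H$ satisfies
$$\|v\|_{L^2(B_{10r}(x),\mu)}^2\le Cr(r+\ell(x))\|v\|_H^2 . \tag{10}$$
If $\ell(x)\le20r$, this holds because $\ell\le30r$ on the ball. Otherwise use Hölder's inequality and the embedding $H^1\subset L^{2n/(n-1)}$ on $B_{\ell(x)/2}(x)$. On that ball, $\rho$ and $\ell$ are comparable to their values at $x$.

Next we use Agmon's exponential weight. Let $g$ be supported in $B_r(x)$ with $\|g\|_{L^2(\mu)}=1$. Put
$$\psi=c\sqrt\lambda\,\min\big(\operatorname{dist}(\cdot,B_r(x)),r\big),\qquad v=e^\psi G^*g.$$
Testing the equation for $G^*g$ with $e^\psi v$ gives
$$\int\Big(A^T(\nabla v-v\nabla\psi)\cdot(\nabla v+v\nabla\psi)+\lambda v^2\Big)d\mu=\int gv\,d\mu .$$
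For small $c=c(\kappa)$, the left side is at least $C^{-1}\|v\|_H^2$. By (10), $\|v\|_{L^2(B_{10r}(x),\mu)}\le Cr(r+\ell(x))$. Hence
$$\|G^*g\|_{L^2(B_{2r}(x_1),\mu)}\le Cr(r+\ell(x))e^{-c\sqrt\lambda r}.$$

For $x'\in B_r(x_1)\cap\Omega$, apply Lemma 8 to $G^*g$ on $B_r(x')$. Since $\int g\,Gf\,d\mu=\int f\,G^*g\,d\mu$, taking the supremum over $g$ gives
$$\|Gf\|_{L^2(B_r(x),\mu)}\le C(1+r/R_0)^N\,r(r+\ell(x))\,e^{-c\sqrt\lambda r}\int J(x',r)|f(x')|\,d\mu(x').$$
Now apply Lemma 8 to $Gf$ on $B_r(x)$. We have $t\approx r$ on the support of $f$. By (3), the factor $(1+r/R_0)^{2N}$ is absorbed by the exponential after decreasing $c$. ∎

**Proposition 10.** Assume (W1), (W2) and $\delta\le\delta(n,d,\nu,\kappa,p,M_1)$. Then for $f\in L_c^\infty$,
$$\|Gf/\ell\|_{p,\omega}\le C\|\ell f\|_{p,\omega}.$$

*Proof.* With $\gamma$ from Lemma 5, take
$$\epsilon=\tfrac12\min(\nu,\gamma/p,\gamma/p'),\qquad s=\nu-\epsilon .$$
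Put $g=\rho^{1-\nu}\ell|f|$. Multiply (9) by $\rho(x)^{1-\nu}/\ell(x)$. Write the result as $T_0g+T_1g$, corresponding to the regions $t\le c_0\rho(x)/2$ and $t>c_0\rho(x)/2$. We must bound $T_0$ and $T_1$ on $L^p(\omega\,dm)$.

*The near part.* Here $\rho(x')\approx\rho(x)$, $\ell(x')\approx\ell(x)$, and $t/\ell(x)\le1+\sqrt\lambda\,t$. Thus
$$T_0g(x)\le C\int_{t\le c_0\rho(x)/2}\ell(x)^{-n}\,\Psi\big(t/\ell(x)\big)\,g(x')\,dx',\qquad\Psi(t)=t^{1-n}(1+t)e^{-ct}.$$
The function $\Psi(|\cdot|)$ is radially decreasing and integrable on $\mathbb R^n$. So on a ball $B=B_{c_0\rho(x_0)}(x_0)$, $T_0g$ is bounded by a constant times the Hardy–Littlewood maximal function of $g1_{2B}$. By (E) and Muckenhoupt's theorem,
$$\int_B(T_0g)^p\omega\,dm\le C\int_{2B}g^p\omega\,dm.$$
Sum over a cover of $\Omega$ by such balls whose doubles have bounded overlap.

*The far part.* Here $\rho(x),\rho(x')\le Ct$, and $\rho/\ell\le C(1+\sqrt\lambda\,t)$ at both points. Since $d\mu=\rho^{2-2\nu}dm$, the kernel of $T_1$ with respect to $m$ is at most
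$$C\rho(x)^{s-\nu}\rho(x')^{s-\nu}t^{2-2s-n-a}e^{-c\sqrt\lambda t}=C\,t^{-D}\Big(\frac t{\rho(x)}\Big)^\epsilon\Big(\frac t{\rho(x')}\Big)^\epsilon e^{-c\sqrt\lambda t}.$$

For each $r\in2^{\mathbb Z}$, take the balls of radius $r$ centered at a maximal $r/2$-separated subset of $\Gamma$. Let $\mathcal F$ be the family of all these balls. For $B\in\mathcal F$ of radius $r_B$ and $i\ge0$, put
$$B^i=B\cap\{2^{-i-1}r_B\le\rho<2^{-i}r_B\}.$$
For fixed $i$, the sets $B^i$, $B\in\mathcal F$, have overlap at most $C_n$. Indeed, $i$ and a point of $B^i$ determine $r_B$.

Every far pair $x,x'$ lies in some $B\in\mathcal F$ with $2(\rho(x)+t)\le r_B<4(\rho(x)+t)$, and then $r_B\approx t$. Therefore, for $\phi\ge0$,
$$\int\phi\,T_1g\,dm\le C\sum_{i,j\ge0}2^{\epsilon(i+j)}\sum_{B\in\mathcal F}r_B^{-D}e^{-c\sqrt\lambda r_B}\int_{B^i}\phi\,dm\int_{B^j}g\,dm .$$
By Hölder's inequality, the product of the two integrals is at most
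$$\omega(B^i)^{1/p}\,\omega'(B^j)^{1/p'}\,\|\phi\|_{L^{p'}(B^i,\omega'dm)}\|g\|_{L^p(B^j,\omega dm)}.$$
By Lemma 5 and (W2),
$$\omega(B^i)^{1/p}\omega'(B^j)^{1/p'}\le C\,2^{-2\epsilon(i+j)}r_B^D(1+r_B/R_0)^{d+1}.$$
By (3), the exponential absorbs the last factor. Hölder's inequality for the sum over $B$ and the bounded overlap now give
$$\int\phi\,T_1g\,dm\le C\sum_{i,j\ge0}2^{-\epsilon(i+j)}\,\|\phi\|_{L^{p'}(\omega'dm)}\|g\|_{L^p(\omega dm)}.$$
The series converges, so $T_1$ is bounded. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Hypothesis (H2) enters only through the next lemma.

**Lemma 11.** Assume (W1), (H2) and $\delta\le\delta(n,d,\nu,\kappa,p,M_1)$. The energy solution with data $F,f\in L_c^\infty$ satisfies
$$\|\nabla u\|_{p,\omega}\le C\big(\|u/\ell\|_{p,\omega}+\|F\|_{p,\omega}+\|\ell f\|_{p,\omega}\big).$$

*Proof.* Fix $x_0\in\Omega$ and rescale so that $c_0\ell(x_0)=1$. Then $\lambda\le1$. Write $B_r=B_r(x_0)$. Let $w$ be the $A_p(\mathbb R^n)$ weight from (E), which equals $\omega$ on $B_2$.

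Take $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Set
$$\mathcal A=\chi\,(\rho/\rho(x_0))^aA+(1-\chi)I .$$
This matrix is $2^{-|a|}\kappa$-elliptic, and its scalar factors are uniformly Lipschitz. By (3), $\min(\rho,R_0)\ge\ell/\Lambda\ge1/\Lambda$ on $B_4$. So on every ball of radius $r<\tau/\Lambda$, $\mathcal A$ is $C(\delta+r)$-close to a matrix depending on one direction, with $C=C(n,a,\kappa)$. Hence (T3) applies if $\delta$ and $R_1$ are small.

In $B_2$ we have $-\operatorname{div}(\mathcal A\nabla u-F_1)=f_1$, where $|F_1|\le C|F|$ and $|f_1|\le C(|f|+|u|)$. The function $u$ is bounded there by (T1). For $\eta\in C_c^\infty(B_2)$, the function $v=\eta u$ satisfies
$$-\operatorname{div}(\mathcal A\nabla v)+\Theta^2v=-\operatorname{div}(\eta F_1+u\mathcal A\nabla\eta)+(F_1-\mathcal A\nabla u)\cdot\nabla\eta+\eta f_1+\Theta^2\eta u. \tag{11}$$

*Local finiteness.* By the reverse Hölder inequality for $w$, there is $q_0=q_0(n,p,M_1)>2$ with $L^{q_0}_{\rm loc}\subset L^p_{\rm loc}(w)$. Suppose $u\in W^{1,q}_{\rm loc}(B_2)$ with $2\le q<q_0$, and put $1/q_1=\max(1/q-1/n,\,1/q_0)$. By Sobolev embedding, the right side of (11) lies in $W^{-1,2}\cap W^{-1,q_1}$.

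Apply (T3) with weight $1$ to $t\mathcal A+(1-t)I$, $0\le t\le1$. For large $\Theta$, the method of continuity gives a solution of (11) in $W^{1,2}\cap W^{1,q_1}$. It equals $v$ by uniqueness in $W^{1,2}$. Starting from $q=2$, finitely many steps give $\nabla u\in L^p_{\rm loc}(B_2,w)$.

*The estimate.* For $1\le r<R<2$, choose $\eta\in C_c^\infty(B_R)$ with $\eta=1$ on $B_r$ and $|\nabla\eta|\le C/(R-r)$. Take $\Theta=\Theta_0/(R-r)$, with $\Theta_0$ a large constant. Then (T3) applied to (11) gives
$$\|\nabla u\|_{L^p(B_r,w)}\le\tfrac12\|\nabla u\|_{L^p(B_R,w)}+\frac C{R-r}\big\||u|+|F|+|f|\big\|_{L^p(B_2,w)}.$$
Iterate along $r_k=\frac32-\frac12(\frac23)^k$ to obtain
$$\|\nabla u\|_{L^p(B_1,w)}\le C\big\||u|+|F|+|f|\big\|_{L^p(B_2,w)}.$$

Finally, scale back and use $\rho\approx\rho(x_0)$ on the ball. Since $\ell$ is $1$-Lipschitz, $\Omega$ has a cover by balls $B_{c_0\ell(x_j)}(x_j)$ whose doubles have bounded overlap. Sum the $p$-th powers over this cover. ∎

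**Proof of Theorem 1.** Since $d\mu=\rho^{2-2\nu}dm$, the norms $\|\cdot\|_{p,\omega}$ and $\|\cdot\|_{p',\omega'}$ are dual under the pairing $\int fg\,d\mu$. Apply Proposition 10 and Lemma 11 to $A^T$, $p'$ and $\omega'$. This gives
$$\|G^*g\|_{X_{p',\omega'}}\le C\|\ell g\|_{p',\omega'}\qquad(g\in L_c^\infty). \tag{12}$$

Let $u$ be the energy solution with data $F,f\in L_c^\infty$. For $g\in L_c^\infty$,
$$\int ug\,d\mu=\mathcal E(u,G^*g)=\int\big(F\cdot\nabla G^*g+f\,G^*g\big)\,d\mu .$$
By (12) and duality, $\|u/\ell\|_{p,\omega}\le C(\|F\|_{p,\omega}+\|\ell f\|_{p,\omega})$. Lemma 11 then gives (4).

For general data, truncate to $L_c^\infty$ and pass to the limit in $X_{p,\omega}$. This proves existence and (4). If $F,\ell f\in L^2(\mu)$, the same approximate solutions also converge in $H$, so the limit is the energy solution.

For uniqueness, let $u\in X_{p,\omega}$ solve the homogeneous equation, and let $g\in L_c^\infty$. The form $\mathcal E$ is bounded on $X_{p,\omega}\times X_{p',\omega'}$, and $C_c^\infty(\Omega)$ is dense in both spaces. Approximating $u$ gives $\mathcal E(u,G^*g)=\int ug\,d\mu$. Approximating $G^*g$ gives $\mathcal E(u,G^*g)=0$. Hence $u=0$. ∎

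**Proof of Corollary 2.** Take $\omega=\rho^b$ with $b=\beta-p(1-\nu)-\nu+d$. Then $\|\cdot\|_{p,\omega}$ is the norm of $L^p(\rho^\beta dx)$. Condition (5) says exactly that
$$q_1=\nu+b>0\qquad\text{and}\qquad q_2=\nu-\frac b{p-1}>0.$$
We have $\omega\,dm=\rho^{q_1-d}dx$, $\omega'dm=\rho^{q_2-d}dx$, and $q_1/p+q_2/p'=\nu$. So Lemma 4 gives (W2), and (W1) is immediate. These are the only properties of $\omega$ used above.

For $p=2$, the conclusion of Lemma 11 follows from Caccioppoli's inequality on the balls $B_{c_0\ell(x_j)}(x_j)$, without (H2). ∎

## 6. Proof of Theorem 3

Now $\rho=|y|$ and $G=G^*$. The "if" statements follow from Theorem 1, Corollary 2 and (6). We prove the converses.

### Part (a)

We adapt the classical argument for singular integrals [St, Chapter V, §4.6]. Let $B,B'$ be balls with $m(B)\approx m(B')$. Suppose that
$$\Big(\frac1{m(B)}\int_Bg\,dm\Big)^p\omega(B')\le C\int_Bg^p\omega\,dm\qquad(0\le g\in L_c^\infty), \tag{13}$$
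and that the same holds with $B$ and $B'$ interchanged.

Take $g=\omega'1_E$, where the sets $E\Subset\Omega$ exhaust $B$ up to a null set and $\omega'$ is bounded on each $E$. This gives $\omega(B')\omega'(B)^{p-1}\le Cm(B)^p$. Multiply by the interchanged inequality and use $m(B')^p\le\omega(B')\omega'(B')^{p-1}$. We obtain
$$\omega(B)\omega'(B)^{p-1}\le Cm(B)^p. \tag{14}$$
We now prove (14) for all balls.

*Balls centered on $\Gamma$.* Fix a ball $B_*\Subset\Omega$. We claim that every nonnegative continuous supersolution $v$ in $\Omega$ satisfies
$$v\ge c\rho^\nu\int_{B_*}v\,d\mu\quad\text{on }B_1(0)\cap\Omega. \tag{15}$$
On compact subsets of the connected set $\Omega$, such a bound follows from the weak Harnack inequality.

Near $\Gamma$, for $|z_0|\le1$, use the barrier
$$b=\rho^\nu\big(\tfrac12+n\rho^2-|z-z_0|^2\big)\quad\text{in }\{0<\rho<(2n)^{-1/2},\ |z-z_0|<1\}.$$
It satisfies
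$$\rho^{-a}\operatorname{div}(\rho^a\nabla b)=\big(2n(\nu+2)-2(n-d)\big)\rho^\nu>0 .$$
Moreover $b\le1$, $b\le0$ where $|z-z_0|=1$, and $b\to0$ as $\rho\to0$. The maximum principle gives $v\ge c\,b\int_{B_*}v\,d\mu$. Setting $z=z_0$ proves (15).

Let $0\le f\in L_c^\infty$ be supported in $B=B_1(0)$. Apply (15) to $Gf$ and to $G1_{B_*}$. On $B$ we get
$$Gf\ge c\rho^\nu\int f\,G1_{B_*}\,d\mu\ge c\rho^\nu\int f\rho^\nu\,d\mu .$$
With $g=\rho^{2-\nu}f$, this reads $\rho^{-\nu}Gf\ge c\,m(B)^{-1}\int_Bg\,dm$ on $B$. By translation and dilation, it holds for all balls centered on $\Gamma$. So (4) implies (13) with $B'=B$.

Thus (14) holds for these balls. For any fixed $\epsilon_0>0$, it then holds for all $B_r(x_0)$ with $r\ge\epsilon_0\rho(x_0)$. Indeed, each such ball lies in a ball centered on $\Gamma$ of comparable $m$-measure.

*Small balls.* Let $B=B_r(x_0)$ with $r<\epsilon_0\rho(x_0)$. We prove a pointwise bound that is invariant under the symmetries of the operator, so we may take $x_0=e_1$.

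The operator $-\rho^{-a}\operatorname{div}(\rho^a\nabla\,\cdot)$ has smooth coefficients in $\Omega$ and principal part $-\Delta$. Since $G$ is a two-sided inverse on $C_c^\infty(\Omega)$, it differs from a parametrix by an operator with smooth kernel.

For $F=ge_1$ and $f=0$, the map $g\mapsto\partial_1u$ is therefore a classical pseudodifferential operator with principal symbol $\xi_1^2/|\xi|^2$. Near $(x_0,x_0)$, with $X=x-x'\neq0$, its kernel is
$$c_n|X|^{-n}\big(nX_1^2/|X|^2-1\big)+O(|X|^{1-n}),\qquad c_n\ne0 .$$

Let $B'=B+Lre_1$, with $L=L(n)$ large and then $\epsilon_0$ small. On $B'\times B$ and on $B\times B'$, the kernel has constant sign and modulus at least $cr^{-n}$. So $|\nabla u|\ge cr^{-n}\int g\,dx$ on either ball when $g\ge0$ is supported in the other. Hence (4) gives (13) and its interchanged version. This proves $[\omega]_p<\infty$. ∎

### Part (b)

Let $\psi(t)=t^{\nu/2}K_{\nu/2}(t)$, where $K_{\nu/2}$ is the modified Bessel function. Then $\psi>0$ and $\psi''+\frac{1-\nu}t\psi'=\psi$. For all $j\ge0$,
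$$|(t\partial_t)^j\psi|\le C_je^{-t/2},\qquad|(t\partial_t)^j\psi'|\le C_j(1+t^{\nu-1})e^{-t/2}.$$
Take a nonzero $0\le\phi\in C_c^\infty(\mathbb R^{n-d})$ and put
$$v(y,z)=\int\psi\big(\rho\sqrt{\lambda+|\zeta|^2}\big)\cos(z\cdot\zeta)\,\phi(\zeta)\,d\zeta .$$
If $d=n$, take $v=\psi(\sqrt\lambda\rho)$. Then $v$ is a nonzero solution of the homogeneous equation in $\Omega$. Integration by parts in $\zeta$ shows that, for every $k$,
$$|v|\le C_k(1+|x|)^{-k},\qquad|\nabla v|\le C_k(1+\rho^{\nu-1})(1+|x|)^{-k}.$$

Suppose $\beta\ge p-d$. These bounds give $v\in W^{1,p}(\rho^\beta dx)$. Let $\chi_\epsilon$ increase linearly in $\log\rho$ from $0$ at $\rho=\epsilon^2$ to $1$ at $\rho=\epsilon$. Then
$$\int|v\nabla\chi_\epsilon|^p\rho^\beta\,dx\le C|\log\epsilon|^{1-p}\to0 .$$
So $v\in\mathring W^{1,p}(\rho^\beta)$, and uniqueness fails.

Suppose $\beta\le p(1-\nu)-d$. Define $\beta'$ by $\beta/p+\beta'/p'=a$. Then $\beta'\ge p'-d$, so $v\in\mathring W^{1,p'}(\rho^{\beta'})$. If $u\in\mathring W^{1,p}(\rho^\beta)$ solves (1) with $F=0$ and $f\in C_c^\infty(\Omega)$, density gives
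$$\int fv\,d\mu=\mathcal E(u,v)=0 .$$
So existence fails for every such $f$ with $\int fv\,d\mu\ne0$. ∎
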